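\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}\renewcommand{\O}{\mathcal O}
\newcommand{\X}{\mathfrak X}\newcommand{\fS}{\mathfrak S}\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

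\title{Stable log quadrics of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X_d$ be the KSBA/Hacking compactification of the moduli space of smooth curves of class $(d,d)$ on $\PP^1\times\PP^1$. Deopurkar and Han proved that $\X_3$ is a smooth stack with 4 boundary divisors. We prove that $\X_d$ is smooth if and only if $d$ is odd. For every odd $d$, we determine which surfaces occur, and we enumerate the boundary divisors in terms of polygons. Their number is $4,9,18,26$ for $d=3,5,7,9$ and grows quadratically. For even $d$, the normalization of $\X_d$ is not $\Q$-factorial.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a sequence of compact moduli spaces $\X_d$, one for each $d\ge3$. We begin with their definition. Let $Q=\PP^1\times\PP^1$, and let $\X_d^\circ$ be the stack of pairs $(Q,D)$ with $D$ a smooth curve of class $(d,d)$. The pair $(Q,cD)$ is log Calabi--Yau for $c=2/d$. We let $\X_d$ be the Koll\'ar--Shepherd-Barron--Alexeev compactification of $\X_d^\circ$ for the weight $2/d+\epsilon$, where $0<\epsilon\ll1$.

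The model for this construction is Hacking's compactification of the space of plane curves, which is smooth when the degree is prime to 3 \cite{Hac}. Deopurkar and Han \cite{DH} developed the foundations for the quadric and proved that $\X_3$ is smooth with 4 boundary divisors. Their proof views a $(3,3)$ curve as a triple cover of $\PP^1$, and is specific to that degree. For larger odd $d$, they leave open even whether stable limits satisfy the index condition built into their moduli functor. The case $d=3$ has since been placed in a full wall-crossing picture \cite{ADLW,ADLLZ}, and K-moduli spaces of $(d,d)$ curves are studied in \cite{ADL}. To our knowledge, $\X_d$ has not been described for any odd $d>3$.

We find the exact range in which the theorem of Deopurkar and Han persists.

\begin{introtheorem}\label{thm:main}
The stack $\X_d$ is smooth if and only if $d$ is odd. For odd $d$, it is an irreducible proper Deligne--Mumford stack with projective coarse space. Its boundary $\X_d\setminus\X_d^\circ$ is the union of $N(d)$ irreducible divisors, which form a basis of $\Pic_\Q(\X_d)$. The number $N(d)$ is given by formula \eqref{eq:N}. We have
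\[N(3)=4,\quad N(5)=9,\quad N(7)=18,\quad N(9)=26,\]
and $N(d)/d^2$ converges to the positive constant \eqref{eq:c}.
\end{introtheorem}

To describe the boundary, let $P\subset\R^2$ be the anticanonical polygon of a toric del Pezzo surface $S(P)$. Write each vertex as $w/n$, with $w\in\Z^2$ primitive. Then $n$ is the index of $K$ at the corresponding fixed point. Write the order of the local fundamental group there as $kn^2$, and call $k$ the \emph{multiplicity} of the vertex. A vector is \emph{odd} if both of its coordinates are odd.

We call $P$ a \emph{quadric polygon} if at every vertex $k$ is an integer and both $n$ and $w$ are odd. It is \emph{peaked} if exactly one vertex has maximal index and this vertex has multiplicity 1. A \emph{cut} of $P$ is a line $\ell=\R u$ with $u$ primitive and odd. The two halves of $P$ define a reducible surface $S(P,\ell)$. Polygons and cuts are considered up to $\mathrm{GL}_2(\Z)$.

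\begin{introtheorem}\label{thm:boundary}
Let $d$ be odd. A surface $S$ occurs in a pair of $\X_d$ if and only if it degenerates to some $S(P)$ or $S(P,\ell)$, with $P$ a quadric polygon, and $K_S$ has index at most $d$ at every point. The boundary divisors and their general surfaces are as follows, without repetition.
\begin{enumerate}
\item $\fZ_{\rm disc}$: the surface is $Q$, and the curve is singular.
\item $\fZ_{\rm cone}$: the surface is the quadric cone.
\item $\fZ_P$, for each peaked $P$ whose indices are at most $d$: the surface is obtained from $S(P)$ by smoothing all singularities except the one of maximal index.
\item $\fZ_{P,\ell}$, for each cut $\ell=\R u$ that contains no vertex and has $\pm u\in dP$: the surface is obtained from $S(P,\ell)$ by smoothing the isolated singularities.
\end{enumerate}
\end{introtheorem}

The polygons needed for a given $d$ are produced by a finite procedure (Corollary~\ref{cor:finite}). For $d=3$, items (3) and (4) give $\PP(1,2,9)$ and the square cut along $(3,1)$. These are the divisors $\fZ_4$ and $\fZ_{3,3}$ of \cite{DH}.

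In even degree we do not classify the boundary, but we show that it behaves very differently.

\begin{introtheorem}\label{thm:even}
For even $d\ge4$, the normalization of $\X_d$ is not $\Q$-factorial. Moreover, $\X_d$ has at least $c'd^6$ boundary divisors, for an absolute constant $c'>0$.
\end{introtheorem}

\subsection*{Techniques}
For odd $d$, the divisor $D+\frac{d-1}2K$ is a square root of $-K$ on every stable limit. We use it to restrict the singularities, and then deduce smoothness along the lines of \cite{Hac}. The exclusion of Type~III limits by a divisibility argument goes back to \cite[\S7]{Hac}; for the quadric, see \cite[Theorem 16.11]{ABB}.

For the boundary, we degenerate every surface to a toric one. For normal surfaces this is known. It is due to Hacking--Prokhorov \cite{HP} in Picard rank 1, and to Z\'u\~niga \cite{Zun} and Moraga--Z\'u\~niga \cite{MZ} in general, following \cite{UZ}. We include a short proof of the form we need.

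Our main tool is a \emph{canonical} toric degeneration of each reducible surface, given by Newton--Okounkov polygons \cite{LM,And} along the double curve. Because it is canonical, it distinguishes boundary divisors from one another. Applied to a blow-up, it also distinguishes those whose general surface is normal. The enumeration uses mutations of polygons, as in \cite{Ilt,KNP}. Theorem~\ref{thm:even} uses the toric families attached to polyhedral subdivisions \cite{Ale}.

\subsection*{Outline}
Section~\ref{sec:limits} determines the singularities of stable limits in odd degree, and Section~\ref{sec:def} proves smoothness. Section~\ref{sec:toric} constructs the toric degenerations. Section~\ref{sec:mut} treats the combinatorics of quadric polygons. Section~\ref{sec:geom} completes the proofs of the three theorems.

\subsection*{Conventions}
We work over $\C$. All deformations are $\Q$-Gorenstein, and $\cT^1$ denotes the sheaf of local first order deformations \cite[\S3]{Hac}. We say that $S$ \emph{degenerates to} $S'$ if $S'$ lies in the closure of the point $S$ in the algebraic stack of such families with $-K$ ample \cite{AH}. A \emph{T-singularity} is a Du Val point or a point $\frac1{kn^2}(1,kna-1)$ with $\gcd(a,n)=1$. It is a \emph{Wahl} singularity if $k=1$ and $n>1$. The abbreviation KV stands for Kawamata--Viehweg vanishing.

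\section{Stable limits in odd degree}\label{sec:limits}

In this section we show that the limits in odd degree belong to a class of surfaces that does not depend on $d$.

\subsection{The moduli stack}
A \emph{stable log surface of degree $d$} is a projective pair $(S,D)$ such that $\chi(\O_S)=1$, $-K_S$ is ample, $(S,(2/d+\epsilon)D)$ is slc for small $\epsilon$, and $dK_S+2D\sim0$. (For even $d$, the last relation is divided by 2.) It satisfies the \emph{index condition} if $D$ is Cartier on the canonical covering stack of $S$.

We use the following facts from \cite[\S2]{DH}. The pairs satisfying the index condition form a Deligne--Mumford stack, locally of finite type. By definition, $\X_d$ is the reduced closure of $\X_d^\circ$ in it. After a base change, a family in $\X_d^\circ$ over a punctured curve has a unique extension $(\mathcal X,\mathcal D)\to\Delta$ with stable central fiber and with $K_{\mathcal X}$ and $\mathcal D$ both $\Q$-Cartier. This \emph{stable extension} defines a map $\Delta\to\X_d$ provided that its central fiber satisfies the index condition. Finally, if $\X_d$ is proper, then its coarse space is projective.

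\subsection{Three lemmas}
The first is a form of Nadel vanishing \cite[Theorem 2.16]{Kol97}.

\begin{lemma}\label{lem:nadel}
Let $X$ be klt and projective over an affine variety, and let $\Theta\ge0$ be a $\Q$-Cartier $\Q$-divisor with multiplier ideal $\mathcal J$. Let $N$ be a $\Q$-Cartier Weil divisor that is Cartier along the zero locus of $\mathcal J$. If $N-K_X-\Theta$ is ample, then $H^i(\mathcal J\cdot\O(N))=0$ for $i>0$.
\end{lemma}

\begin{lemma}[cf.\ {\cite[Lemma 3.13]{Hac}}]\label{lem:cartier}
On a normal threefold hypersurface germ, a $\Q$-Cartier Weil divisor that is Cartier away from the origin is Cartier.
\end{lemma}
\begin{proof}
The punctured germ is simply connected \cite[Theorem 5.2]{Mil}, so it has no nontrivial torsion line bundle.
\end{proof}

Near a point of $B$, a plt surface pair $(Y,B)$ is the quotient of $(\A^2,\text{axis})$ by a group $\mu_r$, and $K_Y+B$ generates the local class group $\Z/r$. If $B\cong\PP^1$, then
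\begin{equation}\label{eq:adj}
-(K_Y+B)\cdot B=2-\textstyle\sum(1-1/r).
\end{equation}

\begin{lemma}\label{lem:contract}
Let $(Y,B)$ be a projective plt surface pair with $B$ a prime divisor. Let $Y\to Y'$ contract a curve $C$ with $(K_Y+B)\cdot C<0$ and $B\cdot C>0$. Then the image pair $(Y',B')$ is plt, $B\cong B'$, and $C$ meets $B$ in a single point, which is singular on $Y$.
\end{lemma}
\begin{proof}
The contraction is $(K_Y+B)$-negative and $C\ne B$. So $(Y',B')$ is plt, $B'$ is normal, and $C\cap B$ is one point. On the minimal resolution, $C$ is a negative curve, which gives $-K_Y\cdot C\le1$. Hence $B\cdot C<1$.
\end{proof}

\subsection{Even surfaces}
\begin{definition}
A projective surface $S$ with $-K_S$ ample is \emph{even} if its canonical covering stack has a line bundle $L$ with $2L\sim-K$, and one of the following holds.
\begin{enumerate}
\item $S$ is normal with T-singularities.
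\item $S=S_1\cup S_2$ has two normal components meeting along $B\cong\PP^1$. It has T-singularities away from $B$, and has the form $(xy=0)\subset\frac1r(1,-1,a)$ with $\gcd(a,r)=1$ along $B$. The line bundle $\cT^1|_B$ has degree $e(S)\ge0$.
\end{enumerate}
\end{definition}

At a point of index $r$, the character of $\mu_r$ given by $K$ is both faithful and a square. So all indices on an even surface are odd. By \eqref{eq:adj}, at most two points of $B$ have $r>1$.

\begin{proposition}\label{prop:limit}
Let $\mathcal X\to\Delta$ be a family with general fiber $Q$, central fiber $S$, and $-K_{\mathcal X}$ ample. Suppose that $S$ is klt, or that $\mathcal X$ underlies a stable extension of odd degree $d$. Then $S$ is even. In the second case $D\sim dL$, so the index condition holds.
\end{proposition}

\begin{proof}
The threefold $\mathcal X$ is klt, and its canonical covers restrict to those of $S$ \cite[Lemma 3.4]{Hac}. In the first case, let $\mathcal L$ be the closure of a $(1,1)$ divisor, after a base change. In the second case $dK_{\mathcal X}+2\mathcal D\sim0$ by \cite[Lemma 2.7]{Hac}. We then put $\mathcal L=\mathcal D+\frac{d-1}2K_{\mathcal X}$, so that $d\mathcal L\sim\mathcal D$. In both cases $2\mathcal L\sim-K_{\mathcal X}$, and $\mathcal L$ is Cartier outside a finite set.

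\emph{Step 1: The normalization of $S$, with its conductor, is plt.}
Suppose that this fails over a point $p$. Then we are in the second case and $p\notin\mathcal D$, so $d\mathcal L$ and $dK_{\mathcal X}$ are Cartier at $p$. The index at $p$ is therefore odd. By \cite[Theorem 4.24]{KSB}, either it is 1, or $p$ is a $\Z/3$ quotient of a simple elliptic singularity.

Suppose that the index is 1. Then $\mathcal L$ is Cartier at $p$. Let $G$ be a general member through $p$ of a large multiple of $\mathcal L$. For small $\delta>0$, the pair $(\mathcal X,S+\delta G)$ is lc away from $p$, and by adjunction it is not lc at $p$. So for small $\eta>0$, the multiplier ideal of $(1-\eta)(S+\delta G)$ vanishes exactly at $p$. Since $-\mathcal L-K_{\mathcal X}\sim\mathcal L$ is ample, Lemma~\ref{lem:nadel} yields a nonzero section of $-\mathcal L$. This is impossible on $Q$.

Suppose that the index is 3. By the connectedness theorem, $S$ is normal, and it is klt away from $p$. Extract the central curve $E$ of the resolution of $p$. We get a plt pair $(Y,E)$ with three points of order 3 on $E$. The divisor $A=-(K_Y+E)$ is the pullback of $-K_S$. Thus $A^2=8$, and $A$ is positive on all curves other than $E$. As $D$ misses $p$, the class $A$ is twice the Weil divisor $D-\frac{d-1}2A$.

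Now contract extremal rays positive on $E$, one after another. All of them are positive on $A$, and $A^2$ increases at each birational step. By Lemma~\ref{lem:contract}, such a step changes only one of the three orders along $E$. It increases $A\cdot E$, so by \eqref{eq:adj} it lowers that order. Since $A$ stays divisible by 2, the orders stay odd, and hence lie in $\{1,3\}$.

If the process ends in a ruling with fiber $f$, then $A\cdot f=2-E\cdot f=1$, contradicting divisibility. Otherwise it ends in Picard rank 1. There, either $A\cdot E=2$ and $E^2\ge1$, or $A\cdot E\le4/3$ and $E^2\ge1/3$. So $A^2=(A\cdot E)^2/E^2\le16/3$, again a contradiction.

\emph{Step 2: Local structure.}
By Step 1 and \cite[Theorem 4.21]{KSB}, the singular canonical covers of $S$ are Du Val, normal crossing, or pinch points. By Lemma~\ref{lem:cartier}, $\mathcal L$ is Cartier on the canonical covers of $\mathcal X$. This gives $L$, and shows that all indices are odd. The normal singular points are T-singularities \cite[\S3]{KSB}.

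At a non-normal point of index $r>1$, the cover of $\mathcal X$ is a hypersurface in $\A^3\times\Delta$, on which $\mu_r$ acts freely away from the origin. It follows that its equation is invariant and that the three weights are prime to $r$. As $r$ is odd, this excludes the pinch point $x^2=zy^2$ and leaves $(xy=0)\subset\frac1r(1,-1,a)$.

\emph{Step 3: Global structure.}
Suppose that $S$ is not normal. On each component of the normalization, the conductor is connected by the connectedness theorem. So it is a single $\PP^1$, with at most two points of index $>1$. Hence $S$ has a single double curve $B$. Either $S$ has two components, or the conductor is an irreducible double cover of $B$. In the latter case, all points of $B$ have index 1 except possibly one, of index $r\ge1$. Then $rL$ is Cartier along $B$, whereas \eqref{eq:adj} gives $rL\cdot B=1/2$. So $S$ has two components.

Along $B$, the covers of $\mathcal X$ have equations $xy=t^jg(z,t)$, with $j$ constant and $g(z,0)\not\equiv0$. The local Kodaira--Spencer classes are $jt^{j-1}g(z,0)$ modulo $t^j$. So the functions $g(z,0)$ glue to a nonzero section of $\cT^1|_B$, and $e(S)\ge0$.
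\end{proof}

\section{Deformation theory}\label{sec:def}

We now show that even surfaces, and the curves on them, are unobstructed. The arguments are adapted from \cite[\S\S3, 9]{Hac} and \cite[\S6]{DH}.

\begin{proposition}\label{prop:def}
Let $S$ be even.
\begin{enumerate}
\item $H^i(S,lL)=0$ for $i>0$ and $l\ge0$.
\item $H^2(T_S)=0$. The space $\Def(S)$ is smooth, its tangent space surjects onto $H^0(\cT^1)$, and its general point is $Q$.
\item $L$ is unique, and small deformations of $S$ are even.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For normal $S$, apply KV. Otherwise use the exact sequence
\[0\to\O_{S_1}(lL-B)\to\O_S(lL)\to\O_{S_2}(lL)\to0,\]
and apply KV using $lL\sim K_{S_i}+B+(l+2)L$.

(2) For normal $S$, the vanishing of $H^2(T_S)$ is proved in \cite[Proposition 3.1]{HP}. For reducible $S$, let $R\subset B$ be the set of points of index $>1$. We have the exact sequence
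\begin{equation}\label{eq:T}
0\to T_S\to T_{S_1}(-\log B)\oplus T_{S_2}(-\log B)\to T_B(-R)\to0,
\end{equation}
and $H^1(T_B(-R))=0$. Put $Y=S_i$ and $A=-(K_Y+B)$. The sheaf $\O(A)/\O(A-B)$ has degree $2-|R|\ge0$ on $B$, and $H^1(A-B)=H^1(K_Y+2A)=0$. So $A$ is effective. The dual of $H^2(T_Y(-\log B))$ embeds in $H^0(\Omega_Y^{[1]}(-A))$, and hence in $H^0(\Omega^{[1]}_Y)$. This space vanishes because $Y$ is rational with quotient singularities. Thus $H^2(T_S)=0$.

The canonical covers of $S$ are hypersurfaces, and $H^1(\cT^1)=0$. The local-to-global spectral sequence now gives smoothness and surjectivity \cite[Theorem 3.9]{Hac}. A general section of $\cT^1$ generates it except at $e(S)$ simple zeros on $B\setminus R$. By the local equations, a deformation in this direction is a smoothing. By (1), the bundle $L$ and the relation $2L\sim-K$ extend to any deformation. So the general fiber is a smooth del Pezzo surface with even canonical class, namely $Q$.

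(3) The difference of two choices of $L$ is a 2-torsion bundle that becomes trivial on $Q$. By semicontinuity it has a section, so it is trivial. A small deformation of $S$ carries $L$, has singularities of the permitted types, and is smoothable. It is therefore even by Step 3 of Proposition~\ref{prop:limit}.
\end{proof}

Thus even surfaces form a smooth irreducible algebraic stack $\fS$, in which $Q$ is a dense open point.

\begin{corollary}\label{cor:smooth}
For odd $d$, the stack $\X_d$ is open in the projective bundle over $\fS$ with fibers $|dL|$. In particular, it is smooth and irreducible. It satisfies the valuative criterion of properness.
\end{corollary}
\begin{proof}
The stable pairs in this bundle form a smooth irreducible open substack of the stack of stable log surfaces. It contains $\X_d^\circ$, and by Proposition~\ref{prop:limit} it contains all limits of $\X_d^\circ$.
\end{proof}

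We record three consequences of Proposition~\ref{prop:def}(2) for divisors in $\fS$.

\begin{lemma}\label{lem:div}\mbox{}
\begin{enumerate}
\item The general surface of a prime divisor of $\fS$ is the quadric cone, or has a Wahl point as its only singularity, or is reducible with $e=0$ and smooth away from $B$.
\item If $p\in S$ has index $>1$, then the locus in $\Def(S)$ where a non-Gorenstein point persists near $p$ is a smooth divisor. It defines a prime divisor $Z(S,p)\subset\fS$, which is unchanged when $(S,p)$ is specialized.
\item If $S$ is reducible and $e(S)=0$, then the reducible locus in $\Def(S)$ is a smooth divisor.
\end{enumerate}
\end{lemma}
\begin{proof}
The singularities in question have no moduli, so the equisingular locus has codimension $h^0(\cT^1)$. This number is 1 exactly for a single $A_1$ point, a single Wahl point, or the reducible surfaces in (1). A degree 8 del Pezzo surface with an $A_1$ point as its only singularity is the quadric cone.

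In (2), the locus is cut out by the constant term of the equation of the canonical cover, and this function has nonzero differential. In (3), the deformations that are locally trivial along $B$ are unobstructed, since $H^2(T_S)=0$. They have codimension $e+1$.
\end{proof}

\section{Toric degenerations}\label{sec:toric}

The aim of this section is to degenerate every even surface to some $S(P)$ or $S(P,\ell)$.

We use the following observation. Suppose that a filtration of a (log) anticanonical ring has as associated graded ring a finitely generated normal domain. Then the Rees family over $\A^1$ is normal with integral central fiber. Its polarization agrees with its (log) anticanonical class away from this principal divisor, and hence everywhere. In particular, that class is $\Q$-Cartier and ample.

\subsection{Polygons and cuts}\label{sec:cuts}
Let $P$ be the anticanonical polygon of a toric del Pezzo surface with toric boundary $\partial$. It is defined by inequalities $v\ge-1$, where $v$ ranges over the primitive inner normals of the edges. At a vertex $w/n$ of multiplicity $k$, the two normals satisfy
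\begin{equation}\label{eq:vv}
v(w)=v'(w)=-n,\qquad v-v'=\pm kn\det(w,\cdot\,).
\end{equation}
The fixed point is smooth or a T-singularity exactly when $k\in\Z$.

A square root of $-K$ has the form $L=\frac12(\partial+\dv\chi^\theta)$ with $\theta\in\Z^2$. It is Cartier on the canonical cover at $w/n$ if and only if $nL$ is Cartier there, that is, $w\equiv n\theta\pmod 2$. So the even normal toric surfaces are precisely the $S(P)$ with $P$ a quadric polygon. Comparing degrees and Euler numbers with $Q$ shows that such a $P$ has area 4 and $\sum k=4$. For odd $d$, the system $|dL|$ is spanned by the divisors
\begin{equation}\label{eq:Dm}
D_m=\tfrac12(d\,\partial+\dv\chi^m),\qquad m\in dP\text{ odd}.
\end{equation}

Let $\ell=\R u$ be a cut. Put $h=\det(u,\cdot\,)$ and $P_\pm=P\cap\{\pm h\ge0\}$. The convex function $\max(h,0)$ defines a Mumford degeneration of $S(P)$ to $S(P,\ell)=S(P_+)\cup_BS(P_-)$. The ends of the segment $P\cap\ell$ are $\pm u/r_\pm$, where $r_\pm=\max_vv(\pm u)$. Let $k_\pm$ be their multiplicities, taken to be 0 for an end that is not a vertex. Near an end, the degeneration is
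\[(xy=tz^{kr})\subset\tfrac1r(1,-1,a,0).\]
Hence $S(P,\ell)$ is even, with $L=\frac12(\partial+\dv\chi^u)$ and $e=k_++k_-$. Applying a shear $m\mapsto m\pm h(m)u$ to one half changes $(k_+,k_-)$ by $\pm(1,-1)$ and does not change the glued surface.

If $\ell$ contains no vertex, then $S(P,\ell)$ determines $(P,\ell)$. Indeed, the maximal tori of its automorphism group are conjugate, so it determines the two halves and their common edge. The shear is then fixed by the condition $k_\pm=0$.

\subsection{Reducible surfaces}
\begin{proposition}\label{prop:okounkov}
Let $(Y,B)$ be a plt surface pair with $B\cong\PP^1$ and $A=-(K_Y+B)$ ample. Suppose that $Y$ is smooth along $B\setminus\{p_1,p_2\}$. Filter $\bigoplus_lH^0(lA)$ by order of vanishing along $B$. Then the associated graded ring is the semigroup ring of the cone over a rational polygon.
\end{proposition}

\begin{proof}
Start with $Y_0=Y$ and $t_0=0$. Given $Y_i$, let $A_i$ and $B_i$ be the images of $A$ and $B$. Let $t_{i+1}$ be the largest $t$ for which $A_i-tB_i$ is nef. If $A_i-t_{i+1}B_i$ is not big, stop. Otherwise contract an extremal curve on which it vanishes, obtaining $Y_{i+1}$. By Lemma~\ref{lem:contract}, the hypotheses persist, and the contracted curve meets $B$ only at $p_1$ or $p_2$.

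For $j/l\ge t_i$ we have $H^0(lA-jB)=H^0(lA_i-jB_i)$. Beyond the last threshold there are no sections. For $t_i\le j/l\le t_{i+1}$, KV gives
\[H^1(lA_i-(j+1)B_i)=H^1\big(K_{Y_i}+A_i+(lA_i-jB_i)\big)=0.\]
So the graded piece of bidegree $(l,j)$ is all of $H^0(B,\lfloor(lA_i-jB_i)|_B\rfloor)$.

The $i$th contraction changes this restricted divisor by subtracting a positive multiple of $\max(0,j-t_il)$ at $p_1$ or $p_2$. So, up to a linear equivalence that is linear in $(l,j)$, the divisor is $\psi_1(l,j)p_1+\psi_2(l,j)p_2$, with $\psi_1$ and $\psi_2$ concave, rational, and piecewise linear. Let $z$ be a coordinate on $B$ with divisor $p_1-p_2$. The graded piece then has as a basis the monomials $z^s$ with $-\psi_1(l,j)\le s\le\psi_2(l,j)$.
\end{proof}

Write $\gr(Y,B)$ for the resulting toric pair. Near $B$, the Rees family is the deformation to the (orbifold) normal cone, which is locally trivial. So for a reducible even surface $S$, the families of the two components glue to a degeneration of $S$. We denote its central fiber by $\gr S$.

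\begin{proposition}\label{prop:red}
If $S$ is a reducible even surface, then $\gr S\cong S(P,\ell)$ for a cut of a quadric polygon. The number $e$ and the indices along $B$ are the same for $S$ and $\gr S$.
\end{proposition}

\begin{proof}
The second assertion follows from local triviality along $B$. Let $P_\pm$ be the polygons of $-(K+B)$ on the components of $\gr S$. Place them on opposite sides of a line $\R u$, so that they share the edge corresponding to $B$. The surface $\gr S$ is smoothable, so the vertices off this line have integer multiplicities.

Take the closure of $L$ in the family of one component. Twice this divisor is $-(K+B)$, because the central fiber is integral. On the central fiber it therefore has the form $\frac12(\partial-B+\dv\chi^\theta)$. Here $\det(u,\theta)$ is even and $\theta\not\equiv0\pmod2$, so $\theta\equiv u\pmod 2$. By Lemma~\ref{lem:cartier}, every vertex $w/n$ off the line satisfies $w\equiv n\theta\pmod 2$. Thus $n$ is odd and $w\equiv u\pmod 2$. We choose coordinates in which $u$ is odd.

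At an end of index $r$, the local form $\frac1r(1,-1,a)$ says that the two adjacent normals are congruent modulo $r$. So the ends have integer multiplicities $k_\pm$, counted negatively at a reflex angle. As in \S\ref{sec:cuts}, these are the orders of the torus-invariant rational section of $\cT^1|_B$, so $k_++k_-=e\ge0$. After a shear, both are nonnegative. Then $P_+\cup P_-$ is convex, and it is a quadric polygon.
\end{proof}

The following converse will let us tell boundary divisors apart.

\begin{proposition}\label{prop:converse}
Suppose that $\ell$ contains no vertex of $P$. Then every reducible small deformation $S$ of $S_0=S(P,\ell)$ satisfies $\gr S\cong S_0$, compatibly with the labeling of the components.
\end{proposition}

\begin{proof}
We first show that $H^1(T_{S_0})=0$. Let $Y$ be a component of $S_0$, and let $E\ne B$ be a toric curve on it. Since $E\sim K_Y+B+E+A$, KV gives $H^1(\O(E))=0$. The Euler sequence then gives $H^1(T_Y(-\log B))=0$.

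By \eqref{eq:T}, it remains to lift $H^0(T_B(-R))$ to $Y$. This space is spanned by a torus field and one further field for each end of index 1. Such an end is a lattice point in the interior of an edge of $P$. It is therefore a Demazure root of $Y$, and the corresponding vector field is the required lift.

The reducible locus in $\Def(S_0)$ is thus the product $V$ of the deformation spaces of the isolated singularities. Let $\Gm$ act on $S(P_\pm)$ so that $\chi^m$ has weight $\pm h(m)$. At a vertex $w/n$, the versal equation is $xy=z^{kn}+\sum_{i<k}c_iz^{in}$, where $z^n=\chi^{-w}$. So all coordinates on $V$ have negative weight. As in \cite{Pin}, the equivariant formal family therefore extends over the affine space $V$. It follows that $S$ is the general fiber of an equivariant family over $\A^1$ with central fiber $S_0$, whose parameter $t$ has weight $-1$.

On each component, this is the Rees family of a filtration $F$ of $\bigoplus H^0(lA)$. An element of $F^j\setminus F^{j+1}$ is a section of weight $j$ on the total space that is not divisible by $t$. At a general point of $B$, choose formal coordinates $(z,x,t)$ of weights $(0,1,-1)$ in which the double locus is $x=0$. The divisor $A$ has a local generator of weight 0. Our section is then $x^jf(z,xt)$ with $f(z,0)\ne0$, so it vanishes to order exactly $j$ along $B$. Hence $F$ is the filtration defining $\gr S$.
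\end{proof}

\subsection{Normal surfaces}
\begin{proposition}[cf.\ \cite{Zun,MZ}]\label{prop:normal}
Every normal even surface $S$ degenerates to $S(P)$ for a quadric polygon $P$.
\end{proposition}

\begin{proof}
\emph{Step 1: A torus action.} By semicontinuity, $\dim\Aut S\ge6$. So $S$ is not K-stable \cite[Corollary 1.3]{BX}, and it has a nontrivial special test configuration \cite{LX}. The central fiber is even by Proposition~\ref{prop:limit}. We may thus assume that $\Gm$ acts effectively on $S$.

By \cite{OW}, the action has a source and a sink, each a point or a smooth rational curve. Each fiber of the rational quotient $S\dashrightarrow\PP^1$ is a chain of orbits from the source to the sink, joined at hyperbolic fixed points. The multiplicity of an orbit in its fiber is the order of its stabilizer. Let $r_q$ be the largest multiplicity over $q\in\PP^1$.

\emph{Step 2: At most two fibers are non-reduced.} Suppose otherwise. Invariant sections of $-lK_S$ correspond to sections of $-l(K_{\PP^1}+\sum(1-1/r_q)q)$. The weights of $-K_S$ at the source and the sink have opposite signs, so the GIT quotient is a curve and $\sum(1-1/r_q)<2$. Hence exactly three fibers are non-reduced, $\sum1/r_i>1$, and some $r_i$ equals 2.

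We have $\chi_{\rm top}(S)+\sum\mu_p=4$, where the $\mu_p$ are the Milnor numbers. Since $\chi_{\rm top}(S)\ge3$, all singularities are cyclic. So at most two multiple orbits meet an isolated source or sink. If the source is a point, then some non-reduced fiber starts with multiplicity 1, and has a hyperbolic point where the multiplicity rises. If the sink is a point, there is likewise a hyperbolic point where the multiplicity falls. Counting fixed points gives $\chi_{\rm top}(S)\ge4$. So there are no other hyperbolic points, and all singularities are Wahl.

The involution $\iota=-1\in\Gm$ fixes a curve pointwise, and acts by $-1$ on $K_S$ along it. For a suitable odd $N$, the bundle $NK_S$ is the square of a linearizable line bundle. So $\iota$ acts on $NK_S$ by the same sign at all of its fixed points. The local groups have odd order, so $\iota$ lifts to a reflection of each local smooth cover. Therefore
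\begin{equation}\label{eq:star}
\text{every fixed point lies on exactly one curve fixed pointwise by }\iota.
\end{equation}

If the source or the sink is a curve, then every multiple orbit meets it. This contradicts \eqref{eq:star} for the orbit of multiplicity 2. So both are points, of indices $n_\pm$. There are two hyperbolic points, of indices $n_1$ and $n_2$.

Consider a fixed point of index $n$ whose two axes have multiplicities $r$ and $r'$. The weights on its smooth cover are $\pm r/n^2$ and $\pm r'/n^2$. Their sum is the weight of $-K_S$. It lies in $\frac1n\Z$, and by ampleness it decreases strictly along orbits. In particular, a hyperbolic point with $\{r,r'\}=\{1,2\}$ is smooth. The localization formula says that the sum of $n^2/rr'$ over the source and sink equals its sum over the hyperbolic points. There are two configurations.

\emph{Case 1: The fibers are $(1,r_1,1)$, $(r_2)$, $(r_3)$.} By \eqref{eq:star}, $r_1$ and exactly one of $r_2,r_3$ are even. Localization gives $r_1(n_+^2+n_-^2)=r_2r_3(n_1^2+n_2^2)$, so $r_1$ and $r_2r_3$ have the same 2-adic valuation. Together with $\sum1/r_i>1$, this forces $r_1=2$. The middle curve then lies in the smooth locus and has anticanonical degree 1. This contradicts evenness.

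\emph{Case 2: The fibers are $(1,r_1)$, $(r_2,1)$, $(r_3)$.} By \eqref{eq:star}, $r_1$ and $r_2$ are even and $r_3$ is odd. If $\{r_1,r_2\}=\{2,4\}$ and $r_3=3$, then after relabeling, localization reads $2n_+^2+n_-^2=6n_1^2+3n_2^2$. This is impossible modulo 8. Otherwise $r_1=r_2=2$, and it reads $n_+^2+n_-^2=2r_3$. The hyperbolic points have weights $\pm1$, so ampleness gives $n_\pm^2<r_3+2$. By parity, $n_\pm^2=r_3$. Since $n_\pm$ divides $r_3+2$, we get $r_3=1$, a contradiction.

\emph{Step 3: Degeneration.} We argue as in \cite{IS}. Write $\C(S)=\C(z,x)$, with $z$ invariant and $x$ of weight 1, so that $r_q=1$ for $q\ne0,\infty$. For $(l,j)$ in a rational cone, the weight $j$ part of $H^0(-lK_S)$ is $x^jH^0(\PP^1,\lfloor\sum\psi_q(l,j)q\rfloor)$, and outside this cone it is zero. The functions $\psi_q$ are concave and piecewise linear, and they are integer valued for $q\ne0,\infty$.

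Filter by the order at $z=0$. The associated graded ring has as a basis the monomials $x^jz^s$ with $-\psi_0\le s\le\sum_{q\ne0}\psi_q$. It defines a toric del Pezzo surface, which is even by Proposition~\ref{prop:limit}.
\end{proof}

\section{Mutations}\label{sec:mut}

In this section we organize the quadric polygons and bound their number.

Let $w/n$ be a vertex of $P$. Cut along $\ell=\R w$, and shear one half so as to move one unit of multiplicity to the opposite end. The result is a quadric polygon $P'$ with $S(P',\ell)\cong S(P,\ell)$, called the \emph{mutation} of $P$ at $w/n$. In the list of four indices, counted with multiplicity, one entry $n$ is replaced by $n'=\max_vv(w)$. Mutating $P'$ at $-w/n'$ returns $P$.

Write $n(P)$ for the largest index of $P$. If $n(P)=1$, then $S(P)$ is $Q$ or $\PP(1,1,2)$, and these two polygons differ by a mutation.

\begin{lemma}\label{lem:summit}
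Suppose that $n=n(P)>1$. Let $w/n$ be a vertex of index $n$, with multiplicity $k$ and normals $v,v'$.
\begin{enumerate}
\item Every other vertex has smaller index, and $v+v'$ is positive on it.
\item The mutation at $w/n$ has $n'<n$.
\item $P\cap-P=\{|v|\le1,\ |v'|\le1\}$, and this set has area $4/kn^2$.
\item $P$ has no nontrivial automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $(v+1,v'+1)$. Then $P$ lies in the positive quadrant and has area $4kn^2$. Our vertex is $(0,0)$, the origin is $(1,1)$, and $-w/n$ is $(2,2)$.

By \eqref{eq:vv}, an adjacent vertex $w_1/n_1$ lies on an axis at distance $kn\delta/n_1$, where $\delta=|\det(w,w_1)|$ is even and positive. If $n_1<n$, this distance is at least $2n/(n-1)$. If $n_1=n$, then $w-w_1$ is an even multiple of the primitive direction of the edge. So $\delta\ge2n$, and the same bound holds. By convexity, $v+v'$ is positive on all other vertices.

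Suppose that $(2,2)$ is not interior to $P$. Then $P$ lies in a half-plane $\alpha X+\beta Y\le2$ with $\alpha+\beta=1$. The adjacent vertices force $\alpha,\beta\le(n-1)/n$, and hence $\alpha,\beta\ge1/n$. The area is then at most $2/\alpha+2/\beta\le4n$, a contradiction.

So $(2,2)$ is interior, which gives (2). It also gives $[0,2]^2\subset P$, and hence (3). By the same argument, any vertex of index $n$ lies in $P\cap-P=[0,2]^2$. The only vertex of $P$ in this square is $(0,0)$, which proves (1).

A nontrivial automorphism would fix $w$, exchange $v$ and $v'$, and negate $\det(w,\cdot\,)$. Modulo $n$, both $v$ and $v'$ equal the same unit multiple of $\det(w,\cdot\,)$. As $n>1$ is odd, this is impossible.
\end{proof}

We call this vertex the \emph{summit} of $P$, and write $k(P)\in\{1,2\}$ for its multiplicity. Thus $P$ is peaked if and only if $n(P)>1$ and $k(P)=1$. Repeated mutation at the summit gives the following.

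\begin{corollary}\label{cor:finite}
There are finitely many quadric polygons with $n(P)\le d$. Each is obtained from the square by at most $4d$ mutations, through polygons with $n\le d$.
\end{corollary}

\begin{example}\label{ex:list}
For odd $n\ge3$, let $P_n$ have vertices
\[(-1,-1),\qquad(5,-1),\qquad\tfrac1{n-2}(n+2,-1),\qquad\tfrac1n(-n,1).\]
It is peaked, and the normals at its summit are $(1,0)$ and $(1-n,-n^2)$. The polygon $P_3$ is the triangle of $\PP(1,2,9)$, the only mutation of $\PP(1,1,2)$ that raises the index.

Mutating $P_n$ at the third vertex gives $P_{n+2}$. Mutating at the first gives the index $n^2+n-1$. For $n\ge5$, mutating at the second gives the index $n^2-5n+5$. For $n=5$ this produces $\PP(1,9,50)$, whose further mutations have indices 17 and 59. So the polygons with $1<n(P)\le9$ are $P_3,P_5,P_7,P_9$ and the triangle of $\PP(1,9,50)$.
\end{example}

\begin{proposition}\label{prop:converge}
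The sum of $n(P)^{-2}$ over all quadric polygons is finite.
\end{proposition}

\begin{proof}
A polygon with $k(P)=2$ is determined by its mutation at the summit, which is peaked with the same $n$. So it suffices to sum over peaked polygons.

Given a peaked polygon, mutate it at the summit. If the result has a summit of multiplicity 2, mutate once more there. With finitely many exceptions, which reach index 1, we obtain a peaked polygon of smaller index. Call it the \emph{parent}.

For $P$ peaked with summit $w/n$ and second largest index $n_*$, put $F(P)=1/(n^2-n_*^2)$. We claim that
\begin{equation}\label{eq:F}
\sum_{P'\text{ a child of }P}F(P')\le F(P)-\frac1{12n^2}.
\end{equation}
The proposition follows from this by telescoping.

A child with summit index $n'$ has second largest index $n$. So $n^2F(P')=f(n'/n)$, where $f(s)=1/(s^2-1)$. A child arises in one of two ways. We may mutate $P$ at a vertex $w_i/n_i$ with $h_i=\det(w,w_i)\ne0$. Or, if some $w_i=-w$, we may mutate there and then at one of the two lower vertices of the resulting triangle. Hence there are at most four children.

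Put $\nu=\max(v,v')$. For the first kind of child, \eqref{eq:vv} gives $n'\ge\nu(w_i)\ge|h_i|n-n_i$. For the second kind, the summit has multiplicity 2, so $n'>3n$. Thus a child contributes at most $f(3)=1/8$, unless it is of the first kind with $|h_i|=2$ and $\nu(w_i)<3n$.

The odd vectors $m$ with $\det(w,m)=2$ form a coset of $2\Z w$. On this coset, $\nu$ takes each value in one residue class modulo $2n$ exactly once. Moreover, $\nu(-m)=2n-\nu(m)$. So there is a number $0\le\beta<1$ such that the exceptional children have $\nu(w_i)/n\in\{2-\beta,2+\beta\}$, with at most one child for each sign.

If $2-\beta$ does not occur, then the total contribution is at most $\frac13+\frac38<1-\frac1{12}$. If it does occur, then $\beta\le n_*/n$, and the total is at most
\[f(2-\beta)+f(2+\beta)+\frac14=\frac1{1-\beta^2}-\frac3{9-\beta^2}+\frac14\le n^2F(P)-\frac1{12}.\]
Since $n^2F(P)\ge1$, this proves \eqref{eq:F} in both cases.
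\end{proof}

\section{Geometry}\label{sec:geom}

We now return to $\X_d$. The degree $d$ is odd until \S\ref{sec:even}.

\subsection{The surfaces parametrized by $\X_d$}
The necessity in the next statement is the analogue of Hacking's index bound \cite[\S4]{Hac}.

\begin{proposition}\label{prop:occur}
An even surface $S$ occurs in $\X_d$ if and only if its index is at most $d$ at every point.
\end{proposition}

\begin{proof}
A pair $(S,D)$ with $D\in|dL|$ is stable exactly when $(S,\frac2dD)$ is klt, in the normal case, or both pairs $(S_i,B+\frac2dD)$ are plt, in the reducible case. Suppose that in toric coordinates $D$ is given by a combination of the monomials \eqref{eq:Dm}. Then a toric valuation $\xi$ has log discrepancy
\begin{equation}\label{eq:disc}
-\tfrac1d\min_m\xi(m),
\end{equation}
where $m$ runs over the monomials that appear.

\emph{Necessity.} At a T-singularity of index $n>1$, use local toric coordinates and take $\xi=v+v'$. Some odd $m$ satisfies $v(m),v'(m)\ge-d$ and $v(m)+v'(m)<0$. If $v(m)=v'(m)$, then $m$ is a positive multiple of $w$, so $n\le d$. Otherwise the two values differ by at least $2n$, by \eqref{eq:vv}. The smaller one is then less than $-n$, so $n<d$.

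At a point of index $r$ on $B$, let $j$ be the multiplicity of $D|_B$ on the canonical cover. Then $2j<d$ and $2j\equiv d\pmod r$. So $r\le d$.

\emph{Sufficiency for reducible $S$.} Stability is open, so we may replace $S$ by $\gr S=S(P,\ell)$. We have $\pm u\in dP$, so $|v(u)|\le d$ for every normal $v$. By \eqref{eq:vv}, every vertex $w/n$ off $\ell$ satisfies
\begin{equation}\label{eq:nd}
2kn\le|v(u)-v'(u)|\le2d,
\end{equation}
and hence $w\in dP$. On each component, the equation of a general $D$ therefore involves $u$, $-u$, and a vector off $\ell$. So \eqref{eq:disc} is positive for every toric divisor other than $B$. A general $D$ is nondegenerate for its Newton polygon, so it has a toric log resolution. Thus the pair is stable.

\emph{Sufficiency for normal $S$.} Degenerate $S$ to $S(P)$. A point of $S$ of index $n>1$ specializes to a vertex $w/n$ of the same index. Since $n\le d$, we have $w\in dP$, and $\frac2dD_w=(1-\frac nd)\partial$ is klt near this vertex. Sections of $dL$ deform. So for a general $D\in|dL|$ on $S$, the pair $(S,\frac2dD)$ is klt at all non-Gorenstein points.

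Let $W$ be the subscheme defined by its multiplier ideal, and suppose that $W$ is nonempty. The divisor $L$ is Cartier along $W$. By Lemma~\ref{lem:nadel}, for $l\ge1$ the map $H^0(S,lL)\to H^0(W,lL)$ is onto and $H^1(W,lL)=0$. The Hilbert polynomial of $W$ is a positive constant or is strictly increasing, and it is nonnegative at $l=1$. So it is positive at $l=d$, and some section of $dL$ is nonzero on $W$. But $D$ is general and $2/d<1$, so the multiplier ideal contains the base ideal of $|dL|$. This is a contradiction.
\end{proof}

Together with Propositions~\ref{prop:def}(3), \ref{prop:red} and~\ref{prop:normal}, this proves the first assertion of Theorem~\ref{thm:boundary}.

It also shows that $-d!\,K_S$ is an ample line bundle with fixed Hilbert polynomial. Such polarized surfaces are bounded \cite[Theorem 2.1.2]{Kol85}, so $\X_d$ is of finite type, as in \cite[\S4]{Hac}. By Corollary~\ref{cor:smooth}, it is proper, and its coarse space is projective.

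\subsection{The boundary divisors}
We have $\X_d^\circ=[U/\Aut Q]$, where $U$ is the complement of the irreducible discriminant hypersurface in a projective space. The coarse space of $\X_d^\circ$ is affine, so the boundary has pure codimension 1. The stack $\X_d^\circ$ has finite Picard group and only constant units. So the boundary components form a basis of $\Pic_\Q(\X_d)$.

\begin{proof}[End of the proof of Theorem~\ref{thm:boundary}]
By Corollary~\ref{cor:smooth} and Proposition~\ref{prop:occur}, the components other than $\fZ_{\rm disc}$ correspond bijectively to the prime divisors of $\fS$ whose general surface has all indices at most $d$. We go through the cases of Lemma~\ref{lem:div}(1). The quadric cone gives one divisor.

\emph{Reducible surfaces.} By Lemma~\ref{lem:div}(3), a cut containing no vertex defines a prime divisor, namely the reducible locus near $S(P,\ell)$. By Proposition~\ref{prop:red}, every divisor with reducible general surface arises in this way. By Proposition~\ref{prop:converse}, the general surface determines $(P,\ell)$. Its indices $r_\pm$ are at most $d$ exactly when $\pm u\in dP$.

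\emph{Wahl surfaces: existence of $P$.} Let $Z$ be a prime divisor whose general surface has a Wahl point. By Proposition~\ref{prop:normal}, we have $Z=Z(S(P),p)$ for a vertex $p$ of some $P$. Choose $(P,p)$ so that the sum of the four indices is minimal.

Suppose that $p$ is not a summit of multiplicity 1. Then $p$ remains a vertex of the mutation $P'$ at the summit. Both $(S(P),p)$ and $(S(P'),p)$ specialize to $(S(P,\ell),p)$, where $\ell$ passes through the summit. So $Z=Z(S(P'),p)$. By Lemma~\ref{lem:summit}(2), this contradicts minimality. Hence $P$ is peaked with summit $p$. Conversely, every peaked $P$ gives such a divisor, whose Wahl point has index $n(P)$.

\emph{Wahl surfaces: uniqueness of $P$.} Let $P$ be peaked, with normals $v,v'$ at the summit. By \eqref{eq:vv}, the form $v+v'$ is primitive and is even on odd vectors. So its kernel $\ell$ is a cut. By Lemma~\ref{lem:summit}(1), it separates the summit from all other vertices.

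Let $P_+$ be the half not containing the summit. Then $S(P_+)\to S(P)$ is the quotient of the ordinary blow-up of the smooth local cover at $p$. This blow-up is intrinsic to the Wahl point. Perform it on a general $S\in Z(S(P),p)$, obtaining a pair $(Y,B)$. Then $Y\cup_BS(P_-)$ is a reducible deformation of $S(P,\ell)$. By Proposition~\ref{prop:converse}, we have $\gr(Y,B)\cong(S(P_+),B)$. Contracting $B$ recovers $S(P)$. Thus $S$ determines $P$.
\end{proof}

\subsection{Counting the boundary divisors}
Let $\lambda_d(P)$ be the number of cuts in Theorem~\ref{thm:boundary}(4), up to automorphisms of $P$. By \eqref{eq:nd}, it vanishes unless $n(P)\le d$. Let $\varphi$ be Euler's function.

For the square, the cuts are given by $u=(a,b)$, with $a$ and $b$ odd and coprime and $0<b<a\le d$. There are $\varphi(a)/2$ of them for each odd $a\ge3$.

For $\PP(1,1,2)$, the three normals take odd values $a$, $b$, and $-(a+b)/2$ on $u$. Up to symmetry we may assume $|b|<a$, and then the sign of $b$ is determined by parity. So the count is the same, except that $(a,b)=(3,-1)$ points to a vertex and must be omitted.

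Adding $\fZ_{\rm disc}$ and $\fZ_{\rm cone}$, we obtain
\begin{equation}\label{eq:N}
N(d)=\sum_{\substack{1\le a\le d\\a\text{ odd}}}\varphi(a)+\#\{P\text{ peaked}:n(P)\le d\}+\sum_{1<n(P)\le d}\lambda_d(P).
\end{equation}
By Lemma~\ref{lem:summit}, each term of the last sum counts the pairs $\pm u$ of primitive odd vectors that do not point to a vertex and satisfy $|v(u)|,|v'(u)|\le d$ at the summit.

For $d\le9$, we use Example~\ref{ex:list}. The polygon $P_3$ contributes $u=(1,-1)$ and $(7,-1)$ for $d\ge7$, and also $(9,-1)$ for $d=9$. For $P_5,P_7,P_9$, all admissible $u$ point to vertices. For $\PP(1,9,50)$ there are none, by \eqref{eq:nd}. So the three terms of \eqref{eq:N} are as follows.
\[
\begin{array}{c|cccc}
d&3&5&7&9\\\hline
\sum\varphi(a)&3&7&13&19\\
\text{peaked polygons}&1&2&3&4\\
\sum\lambda_d(P)&0&0&2&3\\\hline
N(d)&4&9&18&26
\end{array}
\]

Primitive odd vectors have density $2/\pi^2$. So the first term of \eqref{eq:N} is asymptotic to $2d^2/\pi^2$. For $n(P)>1$, the ratio $\lambda_d(P)/d^2$ tends to $4/(\pi^2kn^2)$.

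A centrally symmetric convex set of area $\alpha$ contains at most $\max(1,\alpha)$ pairs of primitive vectors, since consecutive ones span triangles of area at least $1/2$. Hence $\lambda_d(P)/d^2\le4/n(P)^2$ for all $d$. Likewise, the contribution of $P$ to the middle term, divided by $d^2$, is at most $n(P)^{-2}$ and tends to 0. By Proposition~\ref{prop:converge} and dominated convergence,
\begin{equation}\label{eq:c}
\lim_{d\to\infty}\frac{N(d)}{d^2}=\frac1{\pi^2}\Big(2+\sum_{n(P)>1}\frac4{k(P)\,n(P)^2}\Big)<\infty.
\end{equation}
This completes the proof of Theorem~\ref{thm:main} for odd $d$. Its remaining assertion follows from Theorem~\ref{thm:even}.

\subsection{Even degree}\label{sec:even}
\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $d=2r$ and $P=[-1,1]^2$. Consider complete fans $\Sigma$ whose rays are spanned by primitive vectors in $rP$, none of them diagonal. Cutting $P$ along $\Sigma$ gives a surface $S_\Sigma$, which is a Mumford degeneration of $Q$. The system $|-rK|$ has a basis indexed by the lattice points of $rP$.

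Its general member $D$ gives a stable pair. Indeed, on the component of a cone $\sigma$, the Newton polygon of $D$ contains 0 and the two generators of $\sigma$. As in \eqref{eq:disc}, all toric log discrepancies are nonnegative, and they vanish only on the dual cone of $\sigma$. The centers of these valuations contain the common point of all components, and $D$ misses this point.

\emph{Step 1: Divisors.} Suppose that $\Sigma$ has three rays. We bound the vector fields on $S_\Sigma$ weight by weight. Those of weight 0 form a space of dimension $3\cdot2-3=3$. A field of weight $m\ne0$ comes from a Demazure root of a component, and it is tangent to the double curves. So $m$ is a lattice point in the interior of an edge of $P$. There are four such points. Each contributes at most one dimension, since for $m$ on a ray the two fields must agree on the double curve.

Thus $\dim\Aut S_\Sigma\le7=\dim\Aut Q+1$. So the pairs on $S_\Sigma$ are dense in a boundary divisor $\fZ_\Sigma$. As in \S\ref{sec:cuts}, the surface determines $\Sigma$ up to the symmetries of the square. There are at least a constant times $d^6$ such fans.

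\emph{Step 2: Failure of $\Q$-factoriality.} Let $\Sigma$ have rays $u_1=(1,0)$, $u_2=(0,1)$, $u_3=(-1,-2)$. Let $\Sigma'$ be the fan with the six rays $\pm u_i$. Consider the cone of convex piecewise linear functions on $\Sigma'$, modulo linear functions. It has five extremal rays. Two are spanned by functions $\phi_\pm$ that bend along $\pm\Sigma$, and three by functions $\phi_i$ that bend along the line $\R u_i$. Suitably scaled, they satisfy
\begin{equation}\label{eq:rel}
\phi_++\phi_-=\phi_1+2\phi_2+\phi_3.
\end{equation}

Let $T$ be the affine toric variety of this cone. Mumford's construction gives a family of surfaces over $T$ with general fiber $Q$ and closed fiber $S_{\Sigma'}$. It is $\Q$-Gorenstein: it is Gorenstein near the common point of the components, and at the end of each ray it is a cyclic quotient of $xy=t_i$, with $t_i$ a function on $T$. Over the general points of the toric divisors $T_\pm$, the fiber is $S_{\pm\Sigma}$. Over those of $T_1,T_2,T_3$, it has two components.

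The stable pairs form an open subset of $T\times|-rK|$ that meets the closed fiber. This open set is normal, and its general point maps to $\X_d^\circ$. So it maps to the normalization of $\X_d$. The closure of the image of $T_+\times|-rK|$ is a prime divisor $Z$ lying over $\fZ_\Sigma$. All surfaces in $Z$ have at least three components.

Suppose that $Z$ is $\Q$-Cartier. Its pullback is then $c_+T_++c_-T_-$ with $c_+>0$ and $c_-\ge0$, and this divisor is $\Q$-Cartier at the fixed point of $T$. So some linear function is positive on $\phi_+$, nonnegative on $\phi_-$, and zero on each $\phi_i$. This contradicts \eqref{eq:rel}.
\end{proof}

Two questions remain open.

\begin{question}
What is the complete list of boundary divisors of $\X_d$ for even $d$? Is $d^6$ the true order of growth?
\end{question}

\begin{question}
For the other del Pezzo surfaces, is the compactification of the space of curves in $|-rK|$ smooth for any integer $r\ge2$?
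\end{question}

\begin{thebibliography}{ADLLZ}
\bibitem[AH]{AH} D.~Abramovich and B.~Hassett, \emph{Stable varieties with a twist}, in Classification of algebraic varieties, EMS, 2011.
\bibitem[Ale]{Ale} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. 155 (2002).
\bibitem[And]{And} D.~Anderson, \emph{Okounkov bodies and toric degenerations}, Math. Ann. 356 (2013).
\bibitem[ABB+]{ABB} K.~Ascher, D.~Bejleri, H.~Blum, K.~DeVleming, G.~Inchiostro, Y.~Liu, and X.~Wang, \emph{Moduli of boundary polarized Calabi--Yau pairs}, arXiv:2307.06522.
\bibitem[ADL]{ADL} K.~Ascher, K.~DeVleming, and Y.~Liu, \emph{K-moduli of curves on a quadric surface and K3 surfaces}, arXiv:2006.06816.
\bibitem[ADLW]{ADLW} K.~Ascher, K.~DeVleming, Y.~Liu, and X.~Wang, \emph{Hassett--Keel program in genus four}, arXiv:2504.20312.
\bibitem[ADLLZ]{ADLLZ} K.~Ascher, K.~DeVleming, H.~Luo, Y.~Liu, and J.~Zhao, \emph{Birational geometry of K-moduli spaces of genus four curves}, arXiv:2611.10415.
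\bibitem[BX]{BX} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).
\bibitem[DH]{DH} A.~Deopurkar and C.~Han, \emph{Stable log surfaces, admissible covers, and canonical curves of genus 4}, Trans. Amer. Math. Soc. 374 (2021), 589--641.
\bibitem[Hac]{Hac} P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004).
\bibitem[HP]{HP} P.~Hacking and Yu.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).
\bibitem[Ilt]{Ilt} N.~Ilten, \emph{Mutations of Laurent polynomials and flat families with toric fibers}, SIGMA 8 (2012).
\bibitem[IS]{IS} N.~Ilten and H.~S\"u\ss, \emph{K-stability for Fano manifolds with torus action of complexity 1}, Duke Math. J. 166 (2017).
\bibitem[KNP]{KNP} A.~Kasprzyk, B.~Nill, and T.~Prince, \emph{Minimality and mutation-equivalence of polygons}, Forum Math. Sigma 5 (2017).
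\bibitem[Kol85]{Kol85} J.~Koll\'ar, \emph{Toward moduli of singular varieties}, Compositio Math. 56 (1985).
\bibitem[Kol97]{Kol97} J.~Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1, AMS, 1997.
\bibitem[KSB]{KSB} J.~Koll\'ar and N.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).
\bibitem[LM]{LM} R.~Lazarsfeld and M.~Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[LX]{LX} C.~Li and C.~Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. 180 (2014).
\bibitem[Mil]{Mil} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Princeton University Press, 1968.
\bibitem[MZ]{MZ} J.~Moraga and J.~P.~Z\'u\~niga, \emph{Orbifold degenerations of del Pezzo surfaces}, arXiv:2612.40795.
\bibitem[OW]{OW} P.~Orlik and P.~Wagreich, \emph{Algebraic surfaces with $k^*$-action}, Acta Math. 138 (1977).
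\bibitem[Pin]{Pin} H.~Pinkham, \emph{Deformations of algebraic varieties with $\mathbb G_m$ action}, Ast\'erisque 20 (1974).
\bibitem[UZ]{UZ} G.~Urz\'ua and J.~P.~Z\'u\~niga, \emph{Wahl singularities in degenerations of del Pezzo surfaces}, arXiv:2504.19929.
\bibitem[Z\'u\~n]{Zun} J.~P.~Z\'u\~niga, \emph{Orbifold degenerations of Hirzebruch surfaces}, arXiv:2608.27652.
\end{thebibliography}

\end{document}
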